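\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\cF{{\mathcal F}}

\begin{document}

\title{Choosability, sparseness, and the price of girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Kostochka, Reiniger, West, and Zhu used augmented trees to build
non-$k$-choosable bipartite graphs of girth at least $g$ whose proper subgraphs
all have average degree at most $2(k-1)$. Their construction climbs one level
of the Ackermann hierarchy to increase the girth by $2$. We give a construction
that doubles the girth at each level, and so reaches only level
$\lceil\log_2 g\rceil$.

This level is optimal for augmented trees. It is also optimal for the
non-choosable graphs, however they are built, if adjacent lists share at most
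one color. For fixed $k\ge3$, the largest girth of such a graph with at most
$n$ vertices is $\Theta(2^{\alpha(n)})$, where $\alpha$ is the inverse
Ackermann function.
\end{abstract}

\section{Introduction}

A \emph{$k$-list assignment} $L$ gives each vertex $v$ of a graph a set $L(v)$
of $k$ colors. The graph is \emph{$L$-colorable} if it has a proper coloring
from these lists, and \emph{$k$-choosable} if this holds for all such $L$. Alon
and Tarsi~\cite{AT} showed that a bipartite graph is $k$-choosable when none of
its subgraphs has average degree above $2(k-1)$. Alon, Kostochka, Reiniger,
West, and Zhu showed that one more edge can destroy this conclusion, whatever
the girth.

\begin{theorem}[\cite{AKRWZ}]\label{thm:old}
For all $k\ge2$ and $g$, some bipartite graph of girth at least $g$, all of
whose proper subgraphs have average degree at most $2(k-1)$, fails to be
$L$-colorable for some $k$-list assignment $L$.
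\end{theorem}

They also proved that $L$ can be taken to be \emph{separated}, meaning that
adjacent lists share at most one color. Let $n(k,g)$ be the least order of a
graph in Theorem~\ref{thm:old}, and let $n^*(k,g)$ be the least order when $L$
must be separated.

The proof in~\cite{AKRWZ} uses \emph{$(d,r,g)$-graphs}. Such a graph is
bipartite, has girth at least $g$, and arises from a complete $d$-ary tree by
adding $r$ \emph{augmenting edges} between each leaf and its ancestors. Let
$m(d,r,g)$ be the least possible height of the tree. To describe these numbers,
we use the Ackermann hierarchy
\[
A_1(x)=2x,\qquad A_{i+1}(0)=1,\qquad A_{i+1}(x+1)=A_i(A_{i+1}(x)).
\]
Thus $A_2(x)=2^x$, and $A_3$ is the tower function. Put $A(i)=A_i(3)$. Let
$\alpha(n)$ be the least $i$ with $A(i)\ge n$, and let $\log^*c$ be the least
$s$ with $A_3(s)\ge c$.

The recursion in~\cite{AKRWZ} bounds $m(d,r,g)$, as a function of $r$, at level
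$g/2$ of this hierarchy. The graphs for Theorem~\ref{thm:old} are built there
from trees of girth $2g$, so their level is at least $g$. We lower both levels
to $\lceil\log_2g\rceil$ and prove matching lower bounds.

\begin{theorem}\label{thm:choice}
Let $k\ge3$, let $g\ge6$ be even, and let $j=\lceil\log_2g\rceil$. Then
\[ n(k,g)\le n^*(k,g)\le A_j(k+\log^*(2k)). \]
Also $n^*(k,g)\ge A_j(k-20)$ if $k\ge21$, and $n^*(k,g)\ge A(j-20)$ if
$j\ge22$. The lower bounds hold even if the graph need not be bipartite.
\end{theorem}

\begin{theorem}\label{thm:trees}
Let $d\ge2$ and $r\ge1$, let $g\ge6$ be even, and let $j=\lceil\log_2g\rceil$.
Then
\[ m(d,r,g)\le A_j(r+1+\log^*(2d^g)). \]
Also $m(d,r,g)\ge A_j(r-19)$ if $r\ge20$, and $m(d,r,g)\ge A(j-20)$ if
$j\ge22$.
\end{theorem}

For fixed $g$, these theorems identify the level exactly. For growing $g$, note
that $A(j+2)=A_j(A(j+1))$ and $A(j+1)\ge2^{j+2}\ge4g$. Hence both upper bounds
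are at most $A(j+2)$ when $k,d,r$ are fixed and $g$ is large. It follows that
the largest girth is $\Theta(2^{\alpha(n)})$, both for separated examples with
at most $n$ vertices and for augmented trees of height at most $n$.

That $m(2,1,g)$ has Ackermannian growth is a theorem of Alon~\cite{Al16}. The
last bound in Theorem~\ref{thm:trees} is an explicit form of his result,
included because it follows at once from a lemma needed for
Theorem~\ref{thm:choice}. His theorem concerns the trees, and leaves room for
much smaller graphs built in some other way. Closest to our lower bounds on
$n^*(k,g)$ is a tower-type bound of Scheder~\cite{Sch} for strictly treelike
unsatisfiable linear formulas.

We have not been able to prove the lower bounds for $n(k,g)$, where the lists
are unrestricted. We can, however, allow exponentially many extra common colors
and extra edges. A graph is \emph{$L$-critical} if it is not $L$-colorable but
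all its proper subgraphs are.

\begin{theorem}\label{thm:robust}
Let $k\ge3$, $j=\lceil\log_2g\rceil\ge22$, and $t=\lfloor2^{g/20}\rfloor$. Let
$G$ be an $n$-vertex graph of girth at least $g$ that is $L$-critical for a
$k$-list assignment $L$. If
\[
|E(G)|\le(k-1)n+t\qquad\text{and}\qquad
\sum_{uv\in E(G)}\bigl(|L(u)\cap L(v)|-1\bigr)\le t,
\]
then $n\ge A(j-20)$.
\end{theorem}

For fixed $k$, the value of $t$ is best possible up to the constant in the
exponent. Indeed, large minimum degree prevents $k$-choosability~\cite{Al00},
and regular graphs of any fixed degree and girth at least $g$ exist with
$2^{O(g)}$ vertices~\cite{ES}. A critical subgraph of such a graph satisfies
both inequalities with $t=2^{O(g)}$.

Section~\ref{sec:trees} gives the new construction, and
Section~\ref{sec:choice} applies it to choosability. In
Section~\ref{sec:height} we bound the number of edges in a graph of large girth
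whose edges join ancestors to descendants, which completes
Theorem~\ref{thm:trees}. In Section~\ref{sec:order} we find such a graph inside
every separated example, and then prove Theorem~\ref{thm:robust}.

\section{Augmented trees}\label{sec:trees}

The saving comes from ignoring the edges of the tree during the induction and
restoring them only at the end. Throughout, a vertex is not its own ancestor.

\begin{definition}
For $d\ge2$, a \emph{$(d,r,g)$-frame} is a graph of girth at least $g$ on the
vertex set of a complete $d$-ary tree, whose edges join each leaf to exactly
$r$ of its ancestors, one of them its parent. It has no other edges, so it is
bipartite, with the leaves as one part.
\end{definition}

We prove three lemmas.

\begin{lemma}\label{lem:double}
If there are a $(d,r,2g)$-frame with $p$ leaves and a $(d,p,g)$-frame with $q$
leaves, then there is a $(d,r+1,2g)$-frame with $pq$ leaves.
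\end{lemma}

\begin{lemma}\label{lem:size}
For $j\ge3$, there is a $(d,r,2^j)$-frame with at most
$\frac1{2d}A_j(r+\log^*(2d))$ leaves.
\end{lemma}

\begin{lemma}\label{lem:restore}
If $g$ is even and there is a $(d^g,r+1,g)$-frame of height $m$, then
$m(d,r,g)\le gm$.
\end{lemma}

The upper bound in Theorem~\ref{thm:trees} follows. Lemma~\ref{lem:size} gives
a $(d^g,r+1,g)$-frame with $\ell$ leaves, where
$2d^g\ell\le A_j(r+1+\log^*(2d^g))$. Its height $m$ is at most $\ell$, so
$gm\le2d^g\ell$, and Lemma~\ref{lem:restore} applies.

The stacking of trees in the next proof is adapted
from~\cite[Lemma 2.3]{AKRWZ}. For $g=4$ it is essentially the construction of
unsatisfiable linear formulas due to Porschen, Speckenmeyer, and
Zhao~\cite{PSZ} and to Scheder (see~\cite{Sch}). The new point is that the
upper frame needs only half the girth.

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Call the two frames $F_1$ and $F_2$. Replace each leaf $u$ of $F_2$ by a copy
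of $F_1$, with its root in the position of $u$. Hand the $p$ edges at $u$ to
the $p$ leaves of the copy, one to each. Call these edges \emph{long} and the
edges inside copies \emph{short}. The new tree is complete and $d$-ary, and
each of its $pq$ leaves has $r$ short edges and one long edge.

A cycle with no long edge lies in one copy and has length at least $2g$.
Suppose that a cycle $C$ has $a>0$ long edges. Shrinking each copy back to a
vertex turns them into $a$ distinct edges of $F_2$ forming a subgraph with all
degrees even. Hence $a\ge g$. Each long edge has exactly one end in a copy, so
$C$ makes $a/2$ passages through copies. A passage enters and exits at
different leaves, since a leaf has only one long edge. Leaves are nonadjacent,
so each passage uses at least two short edges. Thus $C$ has length at least
$2a\ge2g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:size}]
Joining every leaf of a tree of height $r$ to all its ancestors gives a
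$(d,r,4)$-frame. When $r=1$ this is a star, which is a $(d,1,g)$-frame for all
$g$. By Lemma~\ref{lem:double}, there are $(d,r,2^j)$-frames with $\ell_j(r)$
leaves, where
\[
\ell_2(r)=d^r,\qquad \ell_{j+1}(1)=d,\qquad
\ell_{j+1}(r+1)=\ell_{j+1}(r)\,\ell_j(\ell_{j+1}(r)).
\]
Let $c=2d$ and $s=\log^*c$; note that $s\le c-2$. We show by induction on
$j\ge2$ that
\begin{equation}\label{eq:size}
cr\,\ell_j(r)\le A_j(cr)\qquad\text{for all }r\ge1.
\end{equation}
For $j=2$, both $cr$ and $d^r$ are at most $2^{cr/2}$. Given \eqref{eq:size}
for $j$, we have $c\,\ell_{j+1}(1)\le A_j(c)$ and
$c\,\ell_{j+1}(r+1)\le A_j(c\,\ell_{j+1}(r))$. Since $c\le A_{j+1}(s)$,
induction on $r$ yields
\begin{equation}\label{eq:size2}
c\,\ell_{j+1}(r)\le A_{j+1}(r+s).
\end{equation}
The right side, say $y$, is at least $\max\{r,4\}$. Therefore
\[
cr\,\ell_{j+1}(r)\le y^2\le A_j(y)=A_{j+1}(r+s+1)\le A_{j+1}(cr).
\]
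This completes the induction, and \eqref{eq:size2} is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restore}]
For each internal vertex $x$ of the tree of the frame, replace the tree edges
from $x$ to its $d^g$ children by a complete $d$-ary tree $B_x$ of height $g$.
This gives a complete $d$-ary tree $T$ of height $gm$ with the same leaves. For
each leaf $v$ and each of its $r$ neighbors $x$ in the frame other than its
parent, add an edge from $v$ to its ancestor at depth $g-1$ in $B_x$. The ends
of this edge are at odd distance at least $g+1$ in $T$, so the resulting graph
is bipartite.

The \emph{ports} of $x$ are the leaves of $B_x$ if these are leaves of $T$, and
otherwise the vertices at depth $g-1$ in $B_x$. Every augmenting edge joins two
ports. Ports of different vertices have distance at least $g$ in $T$: either
their depths differ by at least $g$, or they have equal depth and the path
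joining them passes through the roots of both trees $B_x$.

Suppose that a cycle $C$ has length less than $g$. It contains an augmenting
edge, and each maximal path of tree edges in $C$ joins two ports of a single
vertex $x$. If these ports are leaves of $T$, replace the path by the two-edge
path through $x$ in the frame. Map each non-leaf port of a vertex $x$ to $x$,
collapsing the remaining tree paths. We obtain a closed walk in the frame, no
longer than $C$, that uses the image of each augmenting edge of $C$ exactly
once. It therefore contains a cycle of length less than $g$, a contradiction.
\end{proof}

\section{Choosability}\label{sec:choice}

Frames yield Theorem~\ref{thm:old} directly, with no induction on $k$. The idea
of letting a coloring steer a path down the tree is from~\cite{AKRWZ}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:choice}]
By Lemma~\ref{lem:size}, there is a $(k,k,g)$-frame with at most
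$A_j(k+\log^*(2k))$ vertices. We first prune it. Suppose that an internal
vertex $x$ has a child $y$ such that no leaf in the subtree rooted at $y$ is
adjacent to $x$. Delete $x$ and the subtrees at its other children, and put $y$
in the position of $x$. Each internal vertex still has $k$ children, and each
remaining leaf is still adjacent to $k$ of its ancestors. Repeat this as long
as possible. Let $T$ be the final tree, and let $G$ be the subgraph of the
frame induced by $V(T)$. It is bipartite and has girth at least $g$.

Give the edges of $T$ distinct colors. For an internal vertex $x$, let $L(x)$
consist of the colors on the edges to its children. For a leaf $v$, let $L(v)$
contain, for each neighbor $x$ of $v$ in $G$, the color of the first edge on
the path from $x$ to $v$ in $T$. All lists have size $k$, and adjacent lists
share exactly one color. Given any choice of colors from the lists, start at
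the root and always descend along the edge bearing the color of the current
vertex. At the leaf $v$ so reached, every color of $L(v)$ appears on a
neighbor. Hence $G$ is not $L$-colorable.

To check sparseness, let $Y$ be a set of leaves and $N(Y)$ its neighborhood in
$G$. With $T_x$ denoting the subtree rooted at $x$, put
\[ \varepsilon(x)=|Y\cap V(T_x)|-(k-1)|N(Y)\cap V(T_x)|. \]
Call $x$ \emph{full} if all leaves of $T_x$ lie in $Y$. We claim that
$\varepsilon(x)\le1$ always, and $\varepsilon(x)\le0$ unless $x$ is full. This
is clear for leaves. If $x$ has $q$ full children, then by induction the values
at its children sum to at most $q$. When $q\ge1$, the pruning ensures that
$x\in N(Y)$, so $\varepsilon(x)\le q-(k-1)$. The claim follows.

Now let $H$ be a proper subgraph of $G$, and let $Y$ be the set of leaves of
$T$ having degree $k$ in $H$. Since $G$ has no isolated vertex, $Y$ omits some
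leaf, and so $|Y|\le(k-1)|N(Y)|$. If $H$ contains $b$ leaves of $T$, then
\[ |E(H)|\le(k-1)b+|Y|\le(k-1)(b+|N(Y)|)\le(k-1)|V(H)|. \qedhere \]
\end{proof}

\section{The height of the trees}\label{sec:height}

In a rooted tree of height $h$, a vertex at depth $i$ has \emph{rank} $h-i$.
The tree is \emph{$N$-tapered} if, for each $x\ge0$, at most $2^{-x/2}N$
vertices have rank at least $x$. A graph on vertices of the tree is
\emph{vertical} if each edge joins a vertex, its \emph{lower end}, to an
ancestor. In this section parallel edges are allowed and form cycles of length
$2$.

We repeatedly use the following operation. Take edge-disjoint subtrees of a
graph $H$. In each, list some distinct leaves $w_1,\dots,w_m$, and form the
$m-1$ new edges $w_aw_{a+1}$, called \emph{links}.

\begin{lemma}\label{lem:link}
If the subtrees have diameter at most $\lambda$ and some $p$ links form a
cycle, then $H$ has a cycle of length at most $\lambda p$.
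\end{lemma}
\begin{proof}
Each link corresponds to a path in its subtree. The symmetric difference of the
$p$ paths has all degrees even and has at most $\lambda p$ edges. It is
nonempty: in a subtree that contributes a link, take the contributed link
$w_aw_{a+1}$ with least $a$. The edge of that subtree at $w_a$ lies in only one
of the $p$ paths.
\end{proof}

\begin{lemma}\label{lem:band}
Let $i\ge2$ and $x\ge3$. If $H$ is a vertical graph of girth greater than
$2^{i-1}$ on an $N$-tapered tree, and all vertices of $H$ have rank in
$[6x,6A_i(x))$, then $|E(H)|\le2^{-x}N$.
\end{lemma}
\begin{proof}
We use induction on $i$. Note that $H$ has at most $8^{-x}N$ vertices. If
$i=2$, then $H$ is simple, so each vertex is the lower end of at most
$6\cdot2^x$ edges. Hence $|E(H)|\le6\cdot4^{-x}N\le2^{-x}N$.

Assume the lemma for $i$. Let $H$ be any vertical graph of girth greater than
$2^i$ in which at most $p$ vertices are lower ends of edges. Given an integer
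$x_1\ge3$, put $x_{l+1}=A_i(x_l)$. We claim that
\begin{equation}\label{eq:bands}
\text{at most $sp+2^{1-x_1}N$ edges have upper end of rank in
$[6x_1,6x_{s+1})$.}
\end{equation}
Fix $l\le s$. Group the edges with upper end of rank in $[6x_l,6x_{l+1})$ into
stars according to their lower ends, and link the upper ends in each star. Each
star has one more edge than it has links. The links form a vertical graph,
whose girth exceeds $2^{i-1}$ by Lemma~\ref{lem:link}. So there are at most
$2^{-x_l}N$ links. Summing over $l$ proves \eqref{eq:bands}.

Now let $H$ satisfy the hypotheses for $i+1$. Apply \eqref{eq:bands} with
$x_1=x+2$, $s=x$, and $p=8^{-x}N$, noting that $x_{s+1}\ge A_{i+1}(x)$. Each
vertex is the lower end of at most $12$ edges with upper end of rank below
$6x_1$. Hence
\[ |E(H)|\le(12+x)8^{-x}N+2^{-x-1}N\le2^{-x}N. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:tall}
Let $H$ be a vertical graph on an $N$-tapered tree of height $h$, and let
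$i\ge2$ and $s\ge1$.
\begin{enumerate}
\item[(a)] If $H$ has girth greater than $2^i$, at most $p$ vertices are lower
ends of edges, and $|E(H)|>(s+18)p+N/4$, then $h\ge A_{i+1}(s)$.
\item[(b)] If $H$ has girth greater than $2^{i+17}$ and $|E(H)|>9N/8$, then
$h\ge A(i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $x_1=3$ in \eqref{eq:bands}. At most $18p$ edges have upper end of
rank below $18$. Hence some vertex has rank at least $6x_{s+1}\ge A_{i+1}(s)$.

(b) In a connected vertical graph, a vertex of largest rank is an ancestor of
all the others. By deleting that vertex and using induction, a path whose
vertices use at most $q$ ranks has fewer than $2^q$ vertices. Let $B$ be the
set of vertices of rank below $18$. Then $H[B]$ is a forest whose components
have diameter at most $2^{18}-2$.

The edges leaving a component $C$ of $H[B]$ go to ancestors of its top vertex,
and by the girth these ancestors are distinct. Link them, using the subtree
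formed by $C$ and these edges. This subtree has diameter at most $2^{18}$, and
its number of edges exceeds its number of links by at most $|V(C)|$. Regard
also each edge of $H-B$ as a subtree, with itself as link. The links form a
vertical graph $H'$ on the ranks from $18$ up, with
$|E(H')|\ge|E(H)|-|B|>N/8$. By Lemma~\ref{lem:link}, its girth exceeds
$2^{i-1}$. Lemma~\ref{lem:band} with $x=3$ now gives $h\ge6A_i(3)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:trees}]
Let a $(d,r,g)$-graph have $N$ vertices, of which $p$ are leaves. Its tree is
$N$-tapered, $p>N/2$, and $g>2^{j-1}$. For the first bound, apply
Lemma~\ref{lem:tall}(a) to the $rp$ augmenting edges, with $i=j-1$ and
$s=r-19$. For the second, apply Lemma~\ref{lem:tall}(b) with $i=j-20$ to the
whole graph, which has $N-1+rp>9N/8$ edges.
\end{proof}

\section{The order of the graphs}\label{sec:order}

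\subsection{Minimal covers}

We need some structure theory of minimal unsatisfiable formulas.
Lemma~\ref{lem:tarsi} is Tarsi's Lemma (see~\cite{AL}). The tree structure in
deficiency $1$ is due to Aharoni and Linial~\cite{AL} and to Davydov, Davydova,
and Kleine B\"uning~\cite{DDK}, and Kullmann~\cite{Ku} extended these results
to variables with more than two values. Lowering the deficiency by restricting
a variable is also a standard device there. We prove the forms that we use.

Fix a finite set of vertices with nonempty lists. A \emph{selection} picks a
color from every list, and a \emph{constraint} picks colors from the lists of
some set of vertices, its \emph{domain}. A family $\cF$ of constraints is a
\emph{cover} if every selection extends some member. Let $V(\cF)$ be the union
of the domains. Define
\[
\kappa(U)=\sum_{v\in U}(|L(v)|-1)\qquad\text{and}\qquad
\delta(\cF)=|\cF|-\kappa(V(\cF)).
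\]
We call $\delta(\cF)$ the \emph{deficiency}. A cover is \emph{minimal} if no
proper subfamily is a cover.

\begin{lemma}\label{lem:tarsi}
If $\cF$ is a minimal cover, then $\delta(\cF')<\delta(\cF)$ for every proper
subfamily $\cF'$. In particular, $\delta(\cF)\ge1$.
\end{lemma}
\begin{proof}
Let $\cF'$ be a subfamily of largest deficiency, and suppose that
$\cF'\ne\cF$. Each $\cF''\subseteq\cF-\cF'$ satisfies
$|\cF''|\le\kappa(V(\cF'')-V(\cF'))$. By Hall's Theorem, we can assign each
member of $\cF-\cF'$ to a vertex of its domain outside $V(\cF')$, with fewer
than $|L(v)|$ members assigned to each $v$. Color each such vertex so as to
disagree with all members assigned to it. Since $\cF'$ is not a cover, we can
color $V(\cF')$ so as to extend no member of $\cF'$. Thus $\cF$ is not a cover,
a contradiction.
\end{proof}

In a minimal cover $\cF$, each $x\in V(\cF)$ receives each color of $L(x)$ from
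some member. Otherwise, giving $x$ the missing color shows that the members not
involving $x$ already form a cover. Call $x$ \emph{singular} if it receives
each color exactly once. To \emph{eliminate} a singular vertex $x$, remove $x$
from the $|L(x)|$ members involving it, and replace these members by their
union.

\begin{lemma}\label{lem:elim}
Eliminating a singular vertex $x$ from a minimal cover $\cF$ yields a minimal
cover with the same deficiency and with vertex set $V(\cF)-x$.
\end{lemma}
\begin{proof}
Some selection extends none of the members not involving $x$. Any such
selection must, whatever color we give $x$, extend a member involving $x$.
Hence it agrees with all those members away from $x$. This shows that their
union is a constraint, that the new family is a cover, and that the new member
is needed. For any other member $\tau$, a selection that extends only $\tau$ in
$\cF$ also extends only $\tau$ in the new family. Finally, $|\cF|$ and
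$\kappa(V(\cF))$ both drop by $|L(x)|-1$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let all lists have size at least $2$, and let $\cF$ be a minimal cover with no
singular vertex. For each $x\in V(\cF)$, we can delete one color from $L(x)$ so
that, for the new lists, some subfamily of $\cF$ is a minimal cover of
deficiency less than $\delta(\cF)$. In particular, $\delta(\cF)\ge2$ unless
$V(\cF)$ is empty.
\end{lemma}
\begin{proof}
The second statement follows from the first and Lemma~\ref{lem:tarsi}. We prove
the first by induction on $|\cF|$. Delete a color $c$ that $x$ receives from at
least two members. The members not giving $c$ to $x$ form a cover for the new
lists; let $\cF'$ be a minimal cover among them. Suppose that its deficiency is
at least $\delta(\cF)$. Restoring $c$ lowers this deficiency by at most $1$, so
for the original lists $\delta(\cF')=\delta(\cF)-1$, by Lemma~\ref{lem:tarsi}.

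Color $V(\cF')$ from the original lists so as to extend no member of $\cF'$.
The members of $\cF-\cF'$ that agree with this coloring, restricted to
$V(\cF)-V(\cF')$, form a cover. Let $\cF''$ be a minimal cover among them.
Adding to $\cF'$ the members that gave rise to $\cF''$ produces a subfamily of
$\cF$ with deficiency $\delta(\cF')+\delta(\cF'')\ge\delta(\cF)$. By
Lemma~\ref{lem:tarsi} this subfamily is $\cF$, and $\delta(\cF'')=1$. Since
$|\cF''|=|\cF-\cF'|\ge2$, the set $V(\cF'')$ is nonempty. By induction $\cF''$
has a singular vertex. That vertex is also singular in $\cF$, a contradiction.
\end{proof}

\subsection{Separated lists}

A \emph{conflict} of a graph $G$ with lists is a constraint that gives the two
ends of an edge the same color. If $G$ is not $L$-colorable, then its conflicts
form a cover. Start with a minimal cover consisting of conflicts, and apply any
sequence of eliminations and of \emph{reductions} as in Lemma~\ref{lem:reduce}.

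We attach a rooted tree $T_\sigma$ to each member $\sigma$ of the current
cover. Initially $T_\sigma$ is a single leaf, the conflict $\sigma$. When $x$
is eliminated, the new member gets a tree with root $x$, whose subtrees are the
trees of the members it replaces. In a reduction, discarded members take their
trees with them. The following properties are clearly maintained.
\begin{enumerate}
\item[(i)] The trees are disjoint. Their leaves are conflicts, and each
internal vertex $x$ is an eliminated vertex of $G$ with $|L(x)|$ children.
\item[(ii)] Each vertex in the domain of a leaf of $T_\sigma$ is an ancestor of
that leaf or lies in the domain of $\sigma$.
\item[(iii)] Every selection extending $\sigma$ extends some leaf of
$T_\sigma$.
\end{enumerate}

Let $\cF$ be the final cover and $S=V(\cF)$; below, $\kappa$ refers to the
final lists. Let $X_0$ be a nonempty set consisting of $S$ and some internal
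vertices of the trees, closed under taking ancestors. Obtain $X_{i+1}$ from
$X_i$ by adding every internal vertex that is a root or has its parent in
$X_i$. These trees may be very unbalanced, so we cut them where their growth
slows down. Choose $h\ge0$ to maximize $2^{-h/2}|X_h|$, and let $N=|X_h|$.
Identifying $X_0$ to a single root turns $X_h$ into a tree $T$ of height $h$,
in which $X_i-X_{i-1}$ is the set of vertices at depth $i$.

\begin{lemma}\label{lem:cut}
The tree $T$ is $N$-tapered. There are more than $\kappa(X_h)-(\sqrt2-1)N$
conflicts with domain in $X_h$ whose edges either lie inside $X_0$ or become
vertical in $T$.
\end{lemma}
\begin{proof}
The choice of $h$ gives $|X_{h-x}|\le2^{-x/2}N$ for $0\le x\le h$, which is the
first statement. It also gives $|X_{h+1}|\le\sqrt2N$.

Consider the roots of the trees $T_\sigma$ together with the children of the
vertices in $X_h-S$. There are more than $\kappa(S)$ roots by
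Lemma~\ref{lem:tarsi}, and there are $\kappa(X_h-S)+|X_h-S|$ children by (i).
Among all these, $|X_h-S|$ are vertices of $X_h$, and at most $(\sqrt2-1)N$ are
vertices of $X_{h+1}-X_h$. The rest are leaves, and by (ii) they are conflicts
of the required kind.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:choice}]
Let $G$ and a separated $L$ be as in the definition of $n^*(k,g)$, with $G$ not
necessarily bipartite. Every subgraph $H$ has at most $(k-1)|V(H)|+1$ edges,
and each edge carries at most one conflict. Hence a minimal cover by conflicts
has deficiency $1$. By Lemmas~\ref{lem:elim} and~\ref{lem:reduce}, we can
eliminate all its vertices, leaving a single tree. Let $X_0$ consist of its
root.

Lemma~\ref{lem:cut} gives a vertical subgraph of $G$ with more than
$(k-\sqrt2)N$ edges on an $N$-tapered tree of height $h<|V(G)|$. For the first
bound, apply Lemma~\ref{lem:tall}(a) with $i=j-1$, $p=N$, and $s=k-20$, noting
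that $k-\sqrt2>k-7/4$. For the second, apply Lemma~\ref{lem:tall}(b) with
$i=j-20$, noting that $3-\sqrt2>9/8$.
\end{proof}

\subsection{Extra edges and extra colors}

We use the following consequence of the Moore bound for irregular
graphs~\cite{AHL}: a graph with average degree at least $3$ and girth at least
$\gamma$ has at least $2^{\gamma/2-1}$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Note that $g>2^{21}$. Since $G$ is critical, a minimal cover by conflicts
involves every vertex, so its deficiency is at most $2t$. Let $D$ be the set of
vertices that have lost a color, initially empty. Eliminate singular vertices
whenever possible. When there are none, perform a reduction at a vertex of
$V(\cF)-D$ having no neighbor in $D$ or, failing that, at one having exactly
one neighbor in $D$. Stop when neither is possible. All lists keep size at
least $k-1\ge2$. Each reduction lowers the deficiency, so $|D|<2t$.

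Since $V(\cF)$ shrinks and $D$ grows, all reductions of the first kind precede
those of the second kind. The vertices of the first kind are independent. Each
vertex of the second kind is adjacent to one of them and to no other vertex of
$D$. Thus $G[D]$ is a forest of stars. At the end, every vertex of $S-D$ has at
least two neighbors in $D$. As $G$ has no $4$-cycle,
$|S|\le|D|+\binom{|D|}2<4t^2$.

Let $W$ consist of $S$ and the internal vertices of the final trees. By (ii)
and (iii), $G[W]$ is not colorable from the final lists. In a critical subgraph
of $G[W]$, vertices of $D$ have degree at least $2$, and all others have degree
at least $3$. So this subgraph has no path of four vertices of degree $2$.
Suppressing its vertices of degree $2$ leaves a graph with minimum degree at
least $3$ and girth at least $g/4$. Hence $|W|\ge2^{g/8-1}\ge100t^2$, and we
may choose $X_0$ with $|X_0|=100t^2$.

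Let $H$ be the graph on $X_h$ formed by the edges of the conflicts in
Lemma~\ref{lem:cut}. We have $\kappa(X_h)\ge2N-2t$. Every edge of the critical
graph $G$ carries a conflict, so by hypothesis the number of these conflicts
exceeds $|E(H)|$ by at most $t$. Since $N\ge100t$,
\[ |E(H)|\ge(3-\sqrt2)N-3t\ge3N/2. \]
Therefore $N\ge2^{g/2-1}$.

Take a maximal family of edge-disjoint paths in $H$, each of length less than
$g/2$ and joining two distinct vertices of $X_0$, and delete their edges. By
the girth, no two of these paths have the same ends. Hence at most
$g|X_0|^2/4\le2500g\,2^{g/5}<N/10$ edges are deleted. Identifying $X_0$ to one
vertex now yields a vertical graph on $T$ with girth at least $g/2>2^{j-2}$ and
with more than $9N/8$ edges. By Lemma~\ref{lem:tall}(b), $n>h\ge A(j-20)$.
\end{proof}

It remains open whether $n(k,g)\ge A(\lceil\log_2g\rceil-O(1))$ for $k\ge3$. By
Theorem~\ref{thm:robust}, the critical subgraphs of a smaller example would
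need exponentially many extra common colors. A proof would need a substitute
for the tree structure, which can fail for unrestricted lists. In a separated
example the root of the tree is a cut-vertex. By contrast, the graph formed by
three internally disjoint paths of length $3$ with common ends has no
cut-vertex, yet it is bipartite, is not $2$-choosable~\cite{ERT}, and has
average degree at most $2$ in every proper subgraph.

\end{document}
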